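\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}

\title[Sharp locality and clustering estimates in 1D]{Sharp locality and clustering estimates for\\ quantum spin chains with exponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum spin chain, complex time evolution, correlation length, zeros of the partition function, quantum belief propagation}
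\subjclass[2020]{82B10, 82B20, 82B26}

\begin{document}

\begin{abstract}
P\'erez-Garc\'ia and P\'erez-Hern\'andez proved that, in a quantum spin chain with exponentially decaying interactions, the time evolution of a local observable is analytic in a strip, and that correlations decay exponentially above a threshold temperature. We determine the optimal strip. It is twice as wide as theirs and is attained by a translation invariant chain, so the evolution need not be entire. We then show that there is nevertheless no thermal threshold. At every inverse temperature $\beta$, without translation invariance and with no bound on the number of bodies in the interaction, correlations decay exponentially in trace norm. For large $\beta$ the correlation length is $O(\beta^{2}e^{2\beta J})$, where $J$ is the energy across a cut, and the partition function has no zeros in a complex disk of radius of order $\beta^{-3}e^{-2\beta J}$. The Ising chain shows that the exponent $2J$ is optimal in both statements. We also obtain the optimal decay exponents for stretched exponential and polynomial tails.
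\end{abstract}

\maketitle

\section{Introduction}

Araki \cite{Araki} showed that in a quantum spin chain with finite range interactions the evolution of a local observable is an entire function of time. For translation invariant chains he deduced exponential decay of correlations and analyticity of the free energy at every temperature. The first statement fails in two dimensions \cite{Bouch}. P\'erez-Garc\'ia and P\'erez-Hern\'andez \cite{PP} studied what survives on the line when the interaction has exponential tails. For an interaction of strength $\Omega_0$ whose terms decay at rate $\lambda$ with their diameter, they proved that the evolution is analytic in the strip $|\im s|<\lambda/(4\Omega_0)$. Assuming translation invariance, they also proved exponential decay of correlations for $\beta<\lambda/(2\Omega_0)$. They left open whether either threshold actually occurs.

Later work has removed the thresholds under additional assumptions. Scandi and Alhambra \cite{SA} consider translation invariant few-body interactions. For exponential tails they prove that the evolution is entire and that correlations decay exponentially at all temperatures, and they prove analyticity of the free energy even for tails $r^{-\alpha}$ with $\alpha>2$. A stronger mixing property of translation invariant two-body chains is derived from this in \cite{CAP}. Without translation invariance, Bergamaschi and Chen \cite{BC} prove exponential decay for finite range interactions. Kimura and Kuwahara \cite{KK} allow few-body interactions of infinite range and obtain a length scale $\xi=e^{O(\beta)}$, but for exponential tails their bound is only $e^{-\sqrt{r/\xi}}$. They list true exponential decay and the location of the complex zeros among the points their method does not reach.

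Here we treat the whole class of interactions of \cite{PP}, with neither translation invariance nor a bound on the number of bodies. In Section \ref{sec:time} we prove analyticity in the strip $|\im s|<\lambda/w$, where $w\le2\Omega_0$ is the width of the spectrum per site (Theorem \ref{Theo:strip} and Corollary \ref{Coro:strip}). We also give a translation invariant chain whose evolution cannot be continued beyond this strip (Theorem \ref{Theo:example}). So the first threshold does occur, its optimal value in terms of $\lambda$ and $\Omega_0$ is $\lambda/(2\Omega_0)$, and the few-body assumption in \cite{SA} is necessary.

The second threshold does not occur. After some preparation in Section \ref{sec:BP}, we prove in Section \ref{sec:thermal} that correlations decay exponentially in trace norm at every temperature (Theorem \ref{Theo:clustering}). The correlation length is at most a polynomial in $\beta$ times $e^{2\beta J}$, where $J$ bounds the energy across a cut. Thus, on the exponential scale, no such quantum chain has a larger correlation length than the classical Ising chain with coupling $J$. To our knowledge, exponential decay with a correlation length $e^{O(\beta)}$ is new even for nearest neighbour chains. In Section \ref{sec:zeros} we deduce a zero-free disk for the partition function, again with the optimal exponent (Theorem \ref{Theo:zeros}). Section \ref{sec:tails} deals with slower tails (Theorem \ref{Theo:tails}). For tails $e^{-r^\gamma}$ it improves the exponent $\gamma/(1+\gamma)$ of \cite{KK} to the optimal exponent $\gamma$, and for polynomial tails it removes the logarithmic losses.

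\subsection{Notation and terminology}\label{sec:notation}

Each site of $\mathbb{Z}$ carries a finite-dimensional Hilbert space. The dimensions may vary, and none of our constants depends on them. We write $\cA_X$ for the algebra of observables supported in $X$, and $\cA=\cA_{\mathbb{Z}}$. An interaction $\Phi$ is a family of self-adjoint operators $\Phi_X\in\cA_X$ indexed by the finite sets $X\subset\mathbb{Z}$. Intervals are finite unless stated otherwise. The union of adjacent intervals $A,B,C$, listed from left to right, is written $ABC$, and $I^r$ is the set of sites at distance at most $r$ from $I$. For $s\in\mathbb{C}$ and $\beta>0$ we put
\[
H_I=\sum_{X\subset I}\Phi_X,\quad \Gamma^s_I(Q)=e^{isH_I}Qe^{-isH_I},\quad Z_I=\Tr e^{-\beta H_I},\quad \rho^I=\frac{e^{-\beta H_I}}{Z_I}.
\]
The marginal of $\rho^I$ on $X$ is $\rho^I_X$, and $\varphi^I(Q)=\Tr_I(\rho^IQ)$. If $Q$ also acts outside $I$, this trace is partial and $\varphi^I(Q)$ is an operator on the remaining sites. The map $\varphi^I$ is unital, positive and contractive.

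As in \cite{PP}, let
\[
\Omega_n=\sup_x\sum\{\|\Phi_X\|\colon X\ni x,\ \diam X\ge n\},\qquad \|\Phi\|_\lambda=\sum_{n\ge0}\Omega_ne^{\lambda n}.
\]
A set $X$ \emph{crosses the cut $x$} if $\min X\le x<\max X$. For $\mu\ge0$ we define
\[
J=\sup_{A,B}\|H_{AB}-H_A-H_B\|,\qquad J_\mu=\sup_x\sum_{X\text{ crosses }x}\|\Phi_X\|\,e^{\mu\diam X},
\]
where $A,B$ run over adjacent intervals. Clearly $J\le J_0\le J_\mu$, and one-site terms do not contribute to these numbers. A set of diameter $n$ crossing $x$ has its maximum in $(x,x+n]$, so $J_\mu\le\sum_n n\Omega_ne^{\mu n}$. Hence $\|\Phi\|_\lambda<\infty$ implies $J_\mu<\infty$ for every $\mu<\lambda$.

Finally, $\osc H$ is the difference between the largest and the smallest eigenvalue of $H$. We have $\osc H_I\le2\Omega_0|I|$, and we set
\[
w=\limsup_{n\to\infty}\frac1n\sup_{|I|=n}\osc H_I\ \le\ 2\Omega_0 .
\]

\section{Locality estimates for complex times}\label{sec:time}

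In \cite[Theorem 2.3 and Corollary 2.5]{PP} the support of an evolved observable is enlarged on both sides at once, and real and imaginary times are treated separately. We let the two endpoints move independently and evolve exactly inside the current support. One estimate then covers the whole strip.

\begin{Theo}\label{Theo:strip}
Suppose that $J_\mu<\infty$ and that $\osc H_{I'}\le w_0|I'|+c_0$ for every interval $I'$, where $w_0,c_0\ge0$. Let $Q\in\cA_I$ and $r\ge0$, and let $N,\Lambda$ be intervals with $I\subset\Lambda$ and $\Lambda\cap I^r\subset N\subset\Lambda$. If $s\in\mathbb{C}$ and $\tau=|\im s|$ satisfies $w_0\tau\le\mu$, then
\[
\|\Gamma^s_\Lambda(Q)-\Gamma^s_N(Q)\|\le\|Q\|\,e^{\tau(w_0|I|+c_0)}\,e^{4J_\mu|s|}\,e^{-(\mu-w_0\tau)r}.
\]
\end{Theo}

If $\Omega_0<\infty$, every $w_0>w$ is admissible for a suitable $c_0$. Letting $\mu\uparrow\lambda$ and $w_0\downarrow w$ gives the following.

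\begin{Coro}\label{Coro:strip}
Let $\|\Phi\|_\lambda<\infty$ and let $Q$ be local. As $\Lambda\uparrow\mathbb{Z}$, the functions $s\mapsto\Gamma^s_\Lambda(Q)$ converge in norm, uniformly on compact subsets of the strip $|\im s|<\lambda/w$, to an analytic function $\Gamma^s(Q)$. This strip contains $|\im s|<\lambda/(2\Omega_0)$.
\end{Coro}

\subsection{Expansion in paths}

We use a variant of the usual iteration behind Lieb--Robinson bounds, see e.g.\ \cite{NOS}. A \emph{path from $I$} is a sequence $\pi=(X_1,\dots,X_n)$ of finite sets, $n\ge0$, with the following property. Put $I_0=I$ and let $I_j$ be the smallest interval containing $I_{j-1}\cup X_j$. Then each $X_j$ meets $I_{j-1}$ and is not contained in it. We write
\[
I_\pi=I_n,\qquad D_\pi=\sum_j\diam X_j,\qquad[\pi]=\prod_j\|\Phi_{X_j}\|.
\]
Note that $|I_\pi|\le|I|+D_\pi$. Each $X_j$ crosses one of the two cuts that bound $I_{j-1}$, so summing over $X_n,\dots,X_1$ in this order gives
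\begin{equation}\label{eq:paths}
\sum_{\pi\text{ with }n\text{ steps}}[\pi]\,e^{\mu D_\pi}\le(2J_\mu)^n .
\end{equation}

\begin{Lemm}\label{Lemm:paths}
Let $Q\in\cA_I$. There are operators $Q_\pi(s)$, indexed by the paths from $I$, such that $\Gamma^s_\Lambda(Q)=\sum_{I_\pi\subset\Lambda}Q_\pi(s)$ for every interval $\Lambda\supset I$, and
\[
\|Q_\pi(s)\|\le\|Q\|\,\frac{(2|s|)^n}{n!}\,[\pi]\,\exp\Big(|\im s|\max_{0\le j\le n}\osc H_{I_j}\Big).
\]
\end{Lemm}

\begin{proof}
For an interval $I'\subset\Lambda$ and $P\in\cA_{I'}$, Duhamel's formula reads
\[
\Gamma^s_\Lambda(P)=\Gamma^s_{I'}(P)+is\sum_X\int_0^1\Gamma_\Lambda^{(1-u)s}\big([\Phi_X,\Gamma^{us}_{I'}(P)]\big)\,du ,
\]
where $X\subset\Lambda$ runs over the sets that meet $I'$ and are not contained in it. We apply the formula again to each commutator, with $I'$ replaced by the smallest interval containing $I'\cup X$. The intervals grow strictly, so the iteration stops. It gives the expansion with
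\[
Q_\pi(s)=(is)^n\int\Gamma^{u_ns}_{I_n}\operatorname{ad}_{\Phi_{X_n}}\cdots\,\Gamma^{u_1s}_{I_1}\operatorname{ad}_{\Phi_{X_1}}\Gamma^{u_0s}_{I_0}(Q)\,du_1\cdots du_n ,
\]
where the integral is over $u_j\ge0$ with $u_0+\dots+u_n=1$. This simplex has volume $1/n!$, and the map $\Gamma^s_{I'}$ has norm at most $e^{|\im s|\osc H_{I'}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:strip}]
The difference is the sum of $Q_\pi(s)$ over the paths with $I_\pi\subset\Lambda$ and $I_\pi\not\subset N$. For these $I_\pi\not\subset I^r$, so $D_\pi>r$. The exponential factor in Lemma \ref{Lemm:paths} is therefore at most
\[
e^{\tau(w_0|I|+c_0)}e^{\tau w_0D_\pi}\le e^{\tau(w_0|I|+c_0)}\,e^{-(\mu-w_0\tau)r}\,e^{\mu D_\pi}.
\]
Now apply \eqref{eq:paths} and sum over $n$.
\end{proof}

\subsection{A chain that attains the bound}

Take $\mathbb{C}^3$ at every site, with basis $|+\rangle,|0\rangle,|-\rangle$, and let $S_x=|+\rangle\langle+|-|-\rangle\langle-|$ act on site $x$. Fix $\lambda>0$ and $0<\varepsilon\le1$, and put $a_n=\varepsilon n^{-3}e^{-\lambda n}$. The nonzero terms of the interaction are $\Phi_{\{x\}}=S_x$ and, for $n\ge1$,
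\[
\Phi_{[x,x+n+1]}=a_n\,|0\rangle\langle0|\otimes\big(|+\rangle\langle-|^{\otimes n}+|-\rangle\langle+|^{\otimes n}\big)\otimes|0\rangle\langle0| .
\]

\begin{Theo}\label{Theo:example}
This translation invariant interaction has $\|\Phi\|_\lambda<\infty$, $w=2$ and $\Omega_0\le1+5\varepsilon$. If $|\im s|>\lambda/2$, then $\|\Gamma^s_\Lambda(S_0)\|\to\infty$ as $\Lambda\uparrow\mathbb{Z}$, and $t\mapsto\Gamma^t(S_0)$ has no analytic continuation to a connected open set containing $\mathbb{R}$ and $s$. Hence neither $\lambda/w$ nor $\lambda/(2\Omega_0)$ can be multiplied by a constant greater than one in Corollary \ref{Coro:strip}.
\end{Theo}

\begin{proof}
We have $\Omega_0=1+\sum_n(n+2)a_n\le1+5\varepsilon$ and $\Omega_k=O(k^{-2}e^{-\lambda k})$. The set of sites in the state $|0\rangle$ is conserved. Once this set is fixed, $H_I$ is a sum of operators acting on the maximal runs of the other sites. A run of length $n$ contributes norm at most $n+a_n\le n+1$ if it has a $|0\rangle$ on both sides within $I$, and at most $n$ otherwise. Thus $\|H_I\|\le|I|$. The constant configurations $\pm$ have energies $\pm|I|$, so $w=2$.

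Fix $n$ and consider the two configurations that are constantly $+$ or constantly $-$ on $[0,n-1]$, and $0$ elsewhere. For $\Lambda\supset[-1,n]$ their span is invariant under $H_\Lambda$ and $S_0$, which act on it as $n\sigma^z+a_n\sigma^x$ and $\sigma^z$. Let $v_\pm$ be unit eigenvectors of $n\sigma^z+a_n\sigma^x$ with eigenvalues $\pm E_n$, where $E_n=(n^2+a_n^2)^{1/2}$. The functionals $\phi_\pm(Q)=\langle v_\pm,Qv_\mp\rangle$ on $\cA$ have norm at most one, and
\[
\phi_\pm\big(\Gamma^s_\Lambda(S_0)\big)=e^{\pm2iE_ns}\phi_\pm(S_0),\qquad|\phi_\pm(S_0)|=a_n/E_n .
\]
Hence $\|\Gamma^s_\Lambda(S_0)\|\ge(a_n/E_n)\,e^{2n|\im s|}$. By the identity theorem, an analytic continuation of $\Gamma^t(S_0)$ obeys the same lower bound for every $n$. The bound tends to infinity with $n$ when $2|\im s|>\lambda$.
\end{proof}

\section{Local perturbations and belief propagation}\label{sec:BP}

Theorem \ref{Theo:example} shows that imaginary time evolution, on which Araki's expansionals are built, is not available at low temperature. We use instead the quantum belief propagation of Hastings \cite{Hastings} and Kim \cite{Kim}, a possibility raised at the end of \cite{PP}. Its locality is well known, see e.g.\ \cite{CMTW,KK}. We give the proof because we need the constants. From now on $\beta>0$ is arbitrary and
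\begin{equation}\label{eq:constants}
g=e^{\beta J},\qquad b=1+4\beta J_\mu,\qquad\kappa=\mu/b ,
\end{equation}
the last two being used when $J_\mu<\infty$ for a given $\mu>0$.

The function $f(t)=\frac2\pi\log\coth\frac{\pi|t|}2$ is positive, has exponential tails, and satisfies
\[
\int_{\mathbb{R}}f(t)e^{i\omega t}\,dt=\frac{\tanh(\omega/2)}{\omega/2}\qquad(|\im\omega|<\pi).
\]
In particular $\int f=1$ and $\int f(t)e^{|t|}dt\le4\tan\frac12<\frac52$.

Let $\Lambda=AB$ and $x=\max A$. Put $V_\Lambda=H_\Lambda-H_A-H_B$ and $H_\Lambda(u)=H_A+H_B+uV_\Lambda$ for $0\le u\le1$, and define
\[
V_\Lambda(u,t)=e^{itH_\Lambda(u)}V_\Lambda e^{-itH_\Lambda(u)},\qquad\Theta_\Lambda(u)=\beta\int_{\mathbb{R}}f(t)\,V_\Lambda(u,\beta t)\,dt .
\]
Let $\eta_\Lambda(u)$ solve $\eta_\Lambda'(u)=-\frac12\Theta_\Lambda(u)\eta_\Lambda(u)$ with $\eta_\Lambda(0)=\one$. We call $\eta_\Lambda=\eta_\Lambda(1)$ the \emph{belief propagation operator of $\Lambda$ at the cut $x$}.

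For $r\ge1$, let $\delta(r)$ be the least constant such that
\[
\|\eta_\Lambda^\dagger Q\eta_\Lambda-\eta_N^\dagger Q\eta_N\|\le\delta(r)\|Q\|\qquad(Q\in\cA)
\]
for every cut $x$ of every interval $\Lambda$ and every interval $N$ with
\begin{equation}\label{eq:close}
\Lambda\cap(x-r,x+r]\subset N\subset\Lambda .
\end{equation}
Let $\Delta(t,r)$ be the supremum of $\|V_\Lambda(u,t)-V_N(u,t)\|$ over the same $x,\Lambda,N$ and all $u\in[0,1]$.

\begin{Prop}\label{Prop:BP}
With the above notation:
\begin{enumerate}
\item[(i)] $e^{-\beta H_{AB}}=\eta_\Lambda\,e^{-\beta(H_A+H_B)}\,\eta_\Lambda^\dagger$ and $g^{-1}\le\eta_\Lambda^\dagger\eta_\Lambda\le g$. In particular $g^{-1}\le Z_{AB}/(Z_AZ_B)\le g$.
\item[(ii)] $\delta(r)\le g\beta\int f(t)\Delta(\beta t,r)\,dt$.
\item[(iii)] If $J_\mu<\infty$, then $\delta(r)\le2gb\,e^{-\kappa r}$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Comparing matrix elements in an eigenbasis of $H_\Lambda(u)$ shows that
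\[
\frac{d}{du}e^{-\beta H_\Lambda(u)}=-\frac12\big(\Theta_\Lambda(u)e^{-\beta H_\Lambda(u)}+e^{-\beta H_\Lambda(u)}\Theta_\Lambda(u)\big).
\]
The function $\eta_\Lambda(u)e^{-\beta H_\Lambda(0)}\eta_\Lambda(u)^\dagger$ solves the same equation with the same initial value. Since $\|\Theta_\Lambda\|\le\beta J$, the propagator of the equation for $\eta_\Lambda$ between times $u$ and $u'$ has norm at most $g^{|u-u'|/2}$. Thus $\|\eta_\Lambda^{\pm1}\|\le g^{1/2}$.

(ii) Duhamel's formula gives $\|\eta_\Lambda-\eta_N\|\le\frac12g^{1/2}\sup_u\|\Theta_\Lambda(u)-\Theta_N(u)\|$, and the difference of the two conjugations is at most $2g^{1/2}\|\eta_\Lambda-\eta_N\|\,\|Q\|$.

(iii) The Hamiltonians $H_\Lambda(u)$ and $H_N(u)$ come from the interaction in which the terms crossing $x$ are multiplied by $u$. This does not increase $J_\mu$. Apply Lemma \ref{Lemm:paths} for this interaction to each term $\Phi_X$ of $V_\Lambda$, starting from the smallest interval containing $X$. Then $V_\Lambda(u,t)-V_N(u,t)$ is the sum over the pairs $(X,\pi)$ with $I_\pi\subset\Lambda$ and $I_\pi\not\subset N$. Such an $I_\pi$ contains $x$, $x+1$ and a site outside $(x-r,x+r]$, so $\diam X+D_\pi>r$. By \eqref{eq:paths}, $\Delta(t,r)\le J_\mu e^{4J_\mu|t|-\mu r}$. Also $\Delta(t,r)\le2J_\mu$. Using $\min(1,y)\le y^{1/b}$ we get $\Delta(\beta t,r)\le2J_\mu e^{|t|}e^{-\kappa r}$. Now (ii) yields $\delta(r)\le5g\beta J_\mu e^{-\kappa r}\le2gbe^{-\kappa r}$.
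\end{proof}

\section{Thermal states at arbitrary temperature}\label{sec:thermal}

We come to the main result on Gibbs states. A single inequality expresses both the decay of correlations and the insensitivity of a marginal to distant parts of the chain.

\begin{Theo}\label{Theo:clustering}
Let $J_\mu<\infty$ for some $\mu>0$ and let $\beta>0$. With the constants \eqref{eq:constants}, put
\[
\ell=\lceil6b^2/\mu\rceil,\qquad\xi=6\,\ell\,e^{2\beta J}.
\]
Then for all adjacent intervals $A,B,C$,
\[
\big\|\rho^{ABC}_{AC}-\rho^{AB}_A\otimes\rho^{ABC}_C\big\|_1\le7g^4e^{-|B|/\xi}.
\]
\end{Theo}

\begin{Coro}\label{Coro:clustering}
Under the same assumptions:
\begin{enumerate}
\item[(i)] $\|\rho^{ABC}_A-\rho^{AB}_A\|_1\le7g^4e^{-|B|/\xi}$.
\item[(ii)] $\|\rho^{ABC}_{AC}-\rho^{ABC}_A\otimes\rho^{ABC}_C\|_1\le14g^4e^{-|B|/\xi}$.
\item[(iii)] The limit state $\varphi=\lim_{\Lambda\uparrow\mathbb{Z}}\varphi^\Lambda$ exists. For $k\ge1$, $Q\in\cA_I$, $Q_1\in\cA_{(-\infty,x]}$ and $Q_2\in\cA_{(x+k,\infty)}$, all of norm at most one,
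\[
|\varphi(Q)-\varphi^{I^k}(Q)|\le14g^4e^{-k/\xi},\qquad|\varphi(Q_1Q_2)-\varphi(Q_1)\varphi(Q_2)|\le14g^4e^{-k/\xi}.
\]
\end{enumerate}
\end{Coro}

\begin{proof}
Tracing out $C$ gives (i), and then (ii) follows from the triangle inequality. By (i) and its mirror image, $|\varphi^\Lambda(Q)-\varphi^{I^k}(Q)|\le14g^4e^{-k/\xi}$ for every interval $\Lambda\supset I^k$. This gives the limit and the first bound in (iii). The second is the limit of (ii).
\end{proof}

Part (iii) is \cite[Theorem 4.1]{PP} without the threshold and without translation invariance. For the Ising chain $\Phi_{\{x,x+1\}}=-J\sigma^z_x\sigma^z_{x+1}$ one has $\varphi(\sigma^z_0\sigma^z_r)=(\tanh\beta J)^r$, so the correlation length is asymptotic to $\frac12e^{2\beta J}$. The exponent $2J$ in $\xi$ is therefore optimal.

\subsection{Strategy and notation}

We remove the chain from the left, one block of $2\ell$ sites at a time, by means of transfer operators built from belief propagation. A transfer operator of this kind is used in \cite{SA} for translation invariant chains, and blocks long enough to make belief propagation operators nearly commute are used in \cite{KK}. Our argument combines the two ideas as follows.
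\begin{enumerate}
\item[(1)] An observable localized at the left end of a block nearly commutes with the belief propagation operator at its right end. Its image under the transfer operator is then bounded below by $g^{-2}/2$ times its mean.
\item[(2)] Each step may multiply the tails of the observable by a power of $g$, but it also shifts them by $2\ell$ sites. The shift wins, so the errors do not accumulate.
\item[(3)] Subtracting the lower bound at each step gives a geometric contraction. This subtraction is the device used in \cite{Araki} and \cite[Section 4]{PP}.
\end{enumerate}
The sites of $C$ are carried along untouched, which is what produces a bound in trace norm.

Since $\log b\le b-1$ and $8\beta J\le2(b-1)$, we have $\kappa\ell\ge6b\ge\log(400\,b\,g^8)$. Thus
\begin{equation}\label{eq:theta}
e^{-\kappa\ell}\le\theta:=\frac1{400\,b\,g^8}.
\end{equation}
We also fix $p=g^{-2}/2$ and $\varepsilon=g^{-4}/16$.

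Let $n=\lfloor|B|/(3\ell)\rfloor$ and assume for now that $n\ge1$. Put $x_k=\max A+2k\ell$ and $\Lambda_0=AB$, and for $1\le k\le n$ put
\[
\Lambda_k=AB\cap(x_k,\infty),\qquad B_k=\Lambda_{k-1}\setminus\Lambda_k .
\]
Note that $|\Lambda_n|\ge n\ell$. Let $\eta_k$ be the belief propagation operator of $\Lambda_{k-1}$ at the cut $x_k$. We define maps from $\cA_{\Lambda_{k-1}C}$ to $\cA_{\Lambda_kC}$ by
\[
\cL_k(Q)=\varphi^{B_k}(\eta_k^\dagger Q\eta_k),\qquad L_k=c_k\cL_k,\qquad c_k=\frac{Z_{B_k}Z_{\Lambda_k}}{Z_{\Lambda_{k-1}}}.
\]
By Proposition \ref{Prop:BP}(i), $\|\cL_k\|\le g$, $c_k\le g$, and
\begin{equation}\label{eq:mean}
\varphi^{\Lambda_k}(L_kQ)=\varphi^{\Lambda_{k-1}}(Q)\ \in\cA_C .
\end{equation}

\subsection{An invariant family of sets}

For $Q\in\cA_{\Lambda_kC}$, let $d_k(Q,r)$ be the distance from $Q$ to the algebra of observables supported in $(\Lambda_k\cap(-\infty,x_k+r])\cup C$. If $Q$ is self-adjoint, the distance is attained at a self-adjoint element. Let $\cD_k$ be the set of those $Q\in\cA_{\Lambda_kC}$ for which
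\[
0\le Q\le3g^2,\qquad\varphi^{\Lambda_k}(Q)=\one,\qquad d_k(Q,r)\le\varepsilon e^{-\kappa(r-\ell)}\quad\text{for all }r\ge\ell .
\]

\begin{Prop}\label{Prop:invariant}
If $1\le k\le n$ and $Q\in\cD_{k-1}$, then $Q'=(L_kQ-p\one)/(1-p)$ belongs to $\cD_k$.
\end{Prop}

\begin{proof}
The identity $\varphi^{\Lambda_k}(Q')=\one$ follows from \eqref{eq:mean}. We check the other two conditions.

\smallskip\noindent\textbf{Step I}: \emph{the spectrum.} Since $d_{k-1}(Q,\ell)\le\varepsilon$, there is $Q_1\ge0$ supported in $(B_k\cap(-\infty,x_k-\ell])\cup C$ with $\|Q-Q_1\|\le2\varepsilon$, namely a best approximation plus $\varepsilon\one$. Let $\zeta$ be the belief propagation operator of $(x_k-\ell,x_k+\ell]$ at the cut $x_k$. By Proposition \ref{Prop:BP}(iii) and \eqref{eq:theta},
\[
\big\|L_kQ-c_k\varphi^{B_k}(\zeta^\dagger Q_1\zeta)\big\|\le g\,(2gb\theta\cdot3g^2+2g\varepsilon)\le\varepsilon',\qquad\varepsilon':=\tfrac14g^{-2}.
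\]
The supports of $\zeta$ and $Q_1$ are disjoint, so $g^{-1}Q_1\le\zeta^\dagger Q_1\zeta\le gQ_1$. The operator $P=c_k\varphi^{B_k}(Q_1)$ belongs to $\cA_C$, and we obtain
\[
g^{-1}P-\varepsilon'\le L_kQ\le gP+\varepsilon' .
\]
Apply $\varphi^{\Lambda_k}$, which fixes $P$ and sends $L_kQ$ to $\one$. This gives $g^{-1}(1-\varepsilon')\le P\le g(1+\varepsilon')$. Substituting back,
\[
p\le g^{-2}(1-\varepsilon')-\varepsilon'\le L_kQ\le g^2(1+\varepsilon')+\varepsilon'\le\tfrac32g^2 .
\]
As $1-p\ge\frac12$, it follows that $0\le Q'\le3g^2$.

\smallskip\noindent\textbf{Step II}: \emph{the tails.} Let $r\ge\ell$ and $N=\Lambda_{k-1}\cap(-\infty,x_k+r]$. Since $x_k+r=x_{k-1}+r+2\ell$, there is $Q_2\in\cA_{N\cup C}$ with $\|Q-Q_2\|\le\varepsilon e^{-\kappa(r+\ell)}$. Let $\eta_N$ be the belief propagation operator of $N$ at the cut $x_k$. Comparing $L_kQ$ with $c_k\varphi^{B_k}(\eta_N^\dagger Q_2\eta_N)$, we get
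\begin{align*}
d_k(L_kQ,r)&\le g\big(2gbe^{-\kappa r}\cdot3g^2+g\varepsilon e^{-\kappa(r+\ell)}\big)\\
&\le\big(6bg^4\theta+g^2\theta^2\varepsilon\big)e^{-\kappa(r-\ell)}\le\tfrac12\varepsilon e^{-\kappa(r-\ell)},
\end{align*}
because $6bg^4\theta=0.24\,\varepsilon$ and $g^2\theta^2\le\frac14$. Finally $d_k(Q',r)\le2d_k(L_kQ,r)$.
\end{proof}

\begin{Coro}\label{Coro:contraction}
If $Q\in\cA_{A\cup C}$ is self-adjoint and $\varphi^{AB}(Q)=0$, then
\[
\|L_n\cdots L_1Q\|\le\tfrac32g^2(1-p)^n\|Q\| .
\]
\end{Coro}

\begin{proof}
We may assume $\|Q\|=1$. Then $\one+Q$ and $\one-Q$ belong to $\cD_0$. Applying Proposition \ref{Prop:invariant} $n$ times to each, we obtain two elements of $\cD_n$ whose difference is $2(1-p)^{-n}L_n\cdots L_1Q$. Both lie between $0$ and $3g^2$, so the difference has norm at most $3g^2$.
\end{proof}

\subsection{Exponential decay of correlations}

\begin{proof}[Proof of Theorem \ref{Theo:clustering}]
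Let $Q\in\cA_{A\cup C}$ be self-adjoint with $\|Q\|\le1$, and put $\widetilde Q=Q-\varphi^{AB}(Q)$. Then $\|\widetilde Q\|\le2$, $\varphi^{AB}(\widetilde Q)=0$ and
\[
\varphi^{ABC}(\widetilde Q)=\Tr\big[(\rho^{ABC}_{AC}-\rho^{AB}_A\otimes\rho^{ABC}_C)\,Q\big].
\]
We claim that $|\varphi^{ABC}(\widetilde Q)|\le4g^4(1-p)^n$. This is trivial if $n=0$, so let $n\ge1$.

Define $\widehat\cL_k$ like $\cL_k$, but with the belief propagation operator of $\Lambda_{k-1}C$ at the cut $x_k$. Using Proposition \ref{Prop:BP}(i) $n$ times,
\[
\varphi^{ABC}(\widetilde Q)=\hat c\;\varphi^{\Lambda_nC}\big(\widehat\cL_n\cdots\widehat\cL_1\widetilde Q\big),\qquad\hat c=\frac{Z_{B_1}\cdots Z_{B_n}Z_{\Lambda_nC}}{Z_{ABC}}\le g^n ,
\]
and moreover
\[
\frac{\hat c}{c_1\cdots c_n}=\frac{Z_{\Lambda_nC}}{Z_{\Lambda_n}Z_C}\cdot\frac{Z_{AB}Z_C}{Z_{ABC}}\le g^2 .
\]
At least $n\ell$ sites separate each cut $x_k$ from $C$. Hence $\|\widehat\cL_k-\cL_k\|\le2gb\theta^n$ by Proposition \ref{Prop:BP}(iii), while both maps have norm at most $g$. We replace the $\widehat\cL_k$ by the $\cL_k$ one at a time and apply Corollary \ref{Coro:contraction}:
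\[
|\varphi^{ABC}(\widetilde Q)|\le g^2\|L_n\cdots L_1\widetilde Q\|+4nb\,(g^2\theta)^n\le3g^4(1-p)^n+4n\cdot400^{-n}.
\]
The last term is at most $2^{-n}\le(1-p)^n$, which proves the claim. To finish, note that $pn\ge|B|/\xi-\frac12$ and $4e^{1/2}<7$.
\end{proof}

\section{Zeros of the partition function}\label{sec:zeros}

For classical systems, strong mixing is equivalent to analyticity \cite{DS}. For quantum systems, decay of correlations has been derived from the absence of zeros in \cite{HMS}, and analyticity of the free energy of translation invariant chains is obtained in \cite{SA} by decimation and a cluster expansion. We use a different argument. It interpolates from real to complex parameters and loses only a polynomial factor in $\beta$.

Let $\Psi$ be a second interaction, normalized so that its constants $\Omega_0$ and $J_\mu$ are at most one. Put $W_I=\sum_{X\subset I}\Psi_X$ and $Z_I(z)=\Tr e^{-\beta H_I-zW_I}$.

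\begin{Theo}\label{Theo:zeros}
There is an absolute constant $c>0$ such that, under the assumptions of Theorem \ref{Theo:clustering}, $Z_\Lambda(z)\ne0$ for every interval $\Lambda$ and all $|z|\le c/(b\xi)$. On this disk the analytic branch of the logarithm satisfies $|\log Z_\Lambda(z)-\log Z_\Lambda(0)|\le|\Lambda|$.
\end{Theo}

By Vitali's theorem, the free energy density is analytic in the interior of this disk whenever it exists for real $z$. If $\Omega_0<\infty$ we may take for $\Psi$ a multiple of $\Phi$, and we obtain analyticity at every $\beta>0$.

\subsection{Proof of the theorem}

We first estimate a ratio of partition functions that also appears in \cite{BCP}.

\begin{Lemm}\label{Lemm:ratio}
For adjacent intervals $A,B,C$ with $|B|\ge2$,
\[
\Big|\frac{Z_{ABC}Z_B}{Z_{AB}Z_{BC}}-1\Big|\le\exp\big(3b-\lfloor|B|/2\rfloor/\xi\big).
\]
\end{Lemm}

\begin{proof}
Let $B'$ consist of the first $r=\lfloor|B|/2\rfloor$ sites of $B$. With all belief propagation operators taken at the cut $\max A$,
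\[
\frac{Z_{ABC}}{Z_AZ_{BC}}=(\varphi^A\otimes\varphi^{BC})(\eta_{ABC}^\dagger\eta_{ABC}),\qquad\frac{Z_{AB}}{Z_AZ_B}=(\varphi^A\otimes\varphi^B)(\eta_{AB}^\dagger\eta_{AB}).
\]
Replacing $\eta_{ABC}$ and $\eta_{AB}$ by $\eta_{AB'}$ costs at most $2gbe^{-\kappa r}$ in each expression. By Corollary \ref{Coro:clustering}(i), the resulting numbers differ by at most $7g^5e^{-r/\xi}$. We divide by $Z_{AB}/(Z_AZ_B)\ge g^{-1}$ and use $\kappa\ge1/\xi$. This gives the bound $11\,b\,g^6e^{-r/\xi}$, and $11\,b\,g^6\le11e^{5(b-1)/2}\le e^{3b}$.
\end{proof}

We also need the two-constants theorem in the following form. \emph{If $G$ is entire, $|G|\le M$ on the disk $|z|\le z_0$, and $|G|\le My$ on $[-z_0,z_0]$ with $0<y\le1$, then $|G(z)|\le My^{1/2}$ for $|z|\le z_0/3$.} Indeed, the harmonic measure of the diameter in the upper half of the unit disk is $1-\frac2\pi\arg\frac{1+z}{1-z}$, which exceeds $\frac12$ for $|z|\le\frac13$. Now apply the maximum principle to $\log|G|$ in each half disk.

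\begin{proof}[Proof of Theorem \ref{Theo:zeros}]
\textbf{Step I}: \emph{real parameters.} For $u\in[-1,1]$, the interaction $\beta\Phi+u\Psi$ at inverse temperature one has constants $g_u\le eg$ and $b_u\le5b$, and hence $\xi_u\le200\xi$. Let $R=2\lceil6200\,b\xi\rceil$. Divide $\Lambda$ into blocks with lengths between $R$ and $2R$, or take a single block if $|\Lambda|<R$. In the rest of the proof all intervals are unions of blocks.

If $I$ has $m+2\ge3$ blocks, write $I=ABC$ with $A$ and $C$ single blocks, and put
\[
\chi_I(z)=\frac{Z_{ABC}(z)Z_B(z)}{Z_{AB}(z)Z_{BC}(z)}.
\]
Lemma \ref{Lemm:ratio} gives
\begin{equation}\label{eq:real}
|\chi_I(u)-1|\le e^{15b-31bm}\le e^{-16m}\qquad(-1\le u\le1).
\end{equation}

\smallskip\noindent\textbf{Step II}: \emph{interpolation.} Put $F_I(z)=Z_I(z)/Z_I(0)$ and $z_0=1/(100R)$. Expand $Z_I(z)$ in its Dyson series and apply H\"older's inequality for Schatten norms to each term. This gives $|F_I(z)-1|\le e^{|z|\|W_I\|}-1$. Since $\|W_I\|\le|I|$, an interval of $k$ blocks satisfies
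\begin{equation}\label{eq:F}
|F_I(z)-1|\le e^{k/50}-1\qquad(|z|\le z_0).
\end{equation}
For $I=ABC$ as above consider the entire function
\[
G_I=\chi_I(0)F_{ABC}F_B-F_{AB}F_{BC}.
\]
Wherever $\chi_I$ is defined, $G_I=(\chi_I-1)F_{AB}F_{BC}$. By \eqref{eq:real} and \eqref{eq:F}, we have $|G_I|\le3e^{4m/50}$ on the disk $|z|\le z_0$ and $|G_I|\le e^{4m/50}e^{-16m}$ on its real diameter. Therefore
\begin{equation}\label{eq:G}
|G_I(z)|\le3e^{4m/50}e^{-8m}\qquad(|z|\le z_0/3).
\end{equation}

\smallskip\noindent\textbf{Step III}: \emph{induction on the number $k$ of blocks.} We show that on the disk $|z|\le z_0/3$ the function $F_I$ has no zeros, that $|\log F_I|\le k$, and that $|\chi_I-1|\le10^{-m}$ if $k=m+2\ge3$. For $k\le2$ this follows from \eqref{eq:F}, which gives $|F_I-1|\le\frac1{20}$. For $k\ge3$, the induction hypothesis and \eqref{eq:G} yield
\[
|\chi_I-1|=\frac{|G_I|}{|F_{AB}F_{BC}|}\le3e^{4m/50-8m+2(m+1)}\le10^{-m}.
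\]
Denote the blocks of $I$ by $1,\dots,k$. Iterating $Z_{ABC}=\chi_IZ_{AB}Z_{BC}/Z_B$ gives
\[
F_I(z)=\frac{\prod_{j=1}^{k-1}F_{[j,j+1]}(z)}{\prod_{j=2}^{k-1}F_{[j,j]}(z)}\ \prod_{I'}\frac{\chi_{I'}(z)}{\chi_{I'}(0)},
\]
where $I'$ runs over the subintervals of $I$ with at least three blocks. There are at most $k$ of these of each length. Every factor is within $\frac1{10}$ of one, and $|\log(1+y)|\le\frac{10}9|y|$ for $|y|\le\frac1{10}$. So $F_I$ has no zeros and
\[
|\log F_I|\le\frac{10}9\Big(\frac{2k}{20}+2k\sum_{m\ge1}10^{-m}\Big)\le k .
\]
This closes the induction. The theorem follows because $z_0/3\ge c/(b\xi)$ for an absolute constant $c$.
\end{proof}

\subsection{Optimality}

For the Ising chain with $\Psi_{\{x\}}=\sigma^z_x$, the limit of $|\Lambda|^{-1}\log Z_\Lambda(z)$ for real $z$ is
\[
\beta J+\log\Big(\cosh z+\sqrt{\sinh^2z+e^{-4\beta J}}\Big).
\]
It has a branch point at $z=i\arcsin e^{-2\beta J}$, so by Vitali's theorem no larger disk is free of zeros for all $\Lambda$. The exponent $2J$ in Theorem \ref{Theo:zeros} is thus optimal.

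Exponential decay cannot be replaced by any slower decay of $\Omega_n$ either, as the following example in the spirit of \cite{DM} shows. Let $t_n\le\frac12$ decrease to zero with $n^{-1}\log t_n\to0$. Define $y_n\in(0,\pi/2)$ by $\cos^ny_n=t_n/4$, so that $y_n\to0$. Take disjoint intervals $I_n$ of $n$ qubits, let $\beta=1$ and $\Psi_{\{x\}}=\sigma^z_x$, and let the only nonzero terms of $\Phi$ be
\[
\Phi_{I_n}=-\log\big(1-t_n\cos(y_nW_{I_n})\big).
\]
Then $\Omega_n\le2t_n$ for $n\ge1$, and
\[
2^{-n}Z_{I_n}(iy)=\cos^ny-\tfrac12t_n\big(\cos^n(y-y_n)+\cos^n(y+y_n)\big).
\]
This is positive at $y=0$ and, for large $n$, negative at $y=y_n$. Hence the zeros accumulate at the origin.

\section{Slower tails}\label{sec:tails}

Decay of correlations, unlike the absence of zeros, persists for slower tails. Assume $J_0<\infty$, and for real $r>0$ put
\begin{align*}
T(r)&=\sup_x\sum\{\|\Phi_X\|\colon X\text{ crosses }x,\ \diam X\ge r\},\\
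\cC(r)&=\sup\big\{\|\rho^{ABC}_{AC}-\rho^{ABC}_A\otimes\rho^{ABC}_C\|_1\colon|B|\ge r\big\}.
\end{align*}
Both functions are non-increasing.

\begin{Theo}\label{Theo:tails}
For every $\beta>0$ the following hold.
\begin{enumerate}
\item[(i)] If $T(r)=O(r^{-a})$ with $a>0$, then $\cC(r)=O(r^{-a})$.
\item[(ii)] If $T(r)=O(e^{-cr^\gamma})$ with $c>0$ and $0<\gamma<1$, then $\cC(r)=O(e^{-c'r^\gamma})$ for some $c'>0$.
\end{enumerate}
\end{Theo}

The exponents $a$ and $\gamma$ are optimal. Indeed, given a positive non-increasing function $T_0$, place terms $-T_0(y-x)\sigma^z_x\sigma^z_y$ on the endpoints of disjoint intervals $[x,y]$ of all lengths. Then $T\le T_0$, and the two endpoints have correlation $\tanh(\beta T_0(y-x))$.

Couplings of size $r^{-\alpha}$ correspond to $a=\alpha-2$. For these, \cite{KK} gives covariances $O(r^{2-\alpha}\log^{2\alpha}r)$, and \cite{SA} removes the logarithm for translation invariant two-body interactions. The proof of Theorem \ref{Theo:tails} rests on three lemmas.

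\begin{Lemm}\label{Lemm:tailsBP}
In case \textup{(i)}, $\delta(r)=O(r^{-a})$. In case \textup{(ii)}, $\delta(r)=O(e^{-c_1r^\gamma})$ for some $c_1>0$.
\end{Lemm}

\begin{proof}
In case (ii), replace $\diam X$ by $(\diam X)^\gamma$ in the definitions of $J_\mu$ and $D_\pi$. The new $J_\mu$ is finite for $\mu<c$. Since $r\mapsto r^\gamma$ is subadditive, the proof of Proposition \ref{Prop:BP}(iii) applies with $r^\gamma$ in place of $r$.

In case (i), let $Q\in\cA_I$ have norm at most one and let $N,\Lambda$ be as in Theorem \ref{Theo:strip}, with $r\ge1$. A path with $n$ steps and $D_\pi>r$ has a step of diameter greater than $r/n$. For real $|t|\le1$, Lemma \ref{Lemm:paths} therefore gives
\[
\|\Gamma^t_\Lambda(Q)-\Gamma^t_N(Q)\|\le\sum_{n\ge1}\frac{4^n}{n!}\,nJ_0^{n-1}T(r/n)\le Kr^{-a}
\]
for some constant $K$. For $|t|>1$, put $m=\lceil|t|\rceil$ and $r'=\lfloor r/m\rfloor$, and suppose $r'\ge1$. Define $Q_0=Q$ and $Q_j=\Gamma^{t/m}_{\Lambda\cap I^{jr'}}(Q_{j-1})$. Real time evolutions are isometries, so both $\Gamma^t_\Lambda(Q)$ and $\Gamma^t_N(Q)$ are within $mK(r')^{-a}$ of $Q_m$. Consequently
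\begin{equation}\label{eq:LRpoly}
\|\Gamma^t_\Lambda(Q)-\Gamma^t_N(Q)\|\le K'(1+|t|)^{1+a}r^{-a}\qquad(t\in\mathbb{R}),
\end{equation}
the case $r'=0$ being trivial. The constant $K'$ depends only on the bound for $T$, so \eqref{eq:LRpoly} also holds for the Hamiltonians $H_\Lambda(u)$ and $H_N(u)$.

Now let $N,\Lambda$ satisfy \eqref{eq:close} with $r\ge2$. Put $h=\lfloor r/2\rfloor$ and $I=\Lambda\cap(x-h,x+h]$. Both $V_\Lambda$ and $V_N$ are within $T(h)$ of $V_I$. Applying \eqref{eq:LRpoly} to $V_I$ with distance $h$, we get $\Delta(t,r)=O((1+|t|)^{1+a}r^{-a})$. We conclude by Proposition \ref{Prop:BP}(ii).
\end{proof}

\begin{Lemm}\label{Lemm:qualitative}
If $T(r)\to0$, then $\cC(r)\to0$.
\end{Lemm}

\begin{proof}
We truncate the interaction between $A$ and $C$, as in \cite{KK}. Let $|B|\ge mR$. Regard as single sites the interval $A$, the first $m$ blocks of length $R$ in $B$, and the rest of $BC$. Delete the terms that meet two non-adjacent new sites. Their total norm is at most $mT(R)$. By Duhamel's formula and H\"older's inequality, the Gibbs state changes by at most $2\beta mT(R)$ in trace norm.

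What remains is a nearest neighbour chain whose bonds have norm at most $J_0$. Corollary \ref{Coro:clustering}(ii), applied with $\mu=1$, does not depend on the local dimensions or on the one-site terms. Hence $\cC(mR)\le Ke^{-m/K}+6\beta mT(R)$, with $K$ depending only on $\beta J_0$. Let $R\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{Lemm}\label{Lemm:square}
For all integers $r,h\ge1$ we have $\cC(2r+2h)\le12g^4\,\cC(r)^2+6g\,\delta(h)$.
\end{Lemm}

\begin{proof}
Let $|B|\ge2r+2h$ and $\rho=\rho^{ABC}_{AC}$. Choose a cut $x$ such that $N=(x-h,x+h]\subset B$ is separated from each of $A$ and $C$ by at least $r$ sites. This cut splits $ABC$ as $\Lambda'\Lambda''$ and $N$ as $N'N''$. Let $\sigma'$ be the marginal of $\rho^{\Lambda'}$ on $A\cup N'$, and $\sigma''$ that of $\rho^{\Lambda''}$ on $N''\cup C$. The operator $\eta_N$ commutes with $\cA_{A\cup C}$. By Proposition \ref{Prop:BP}(i) and the definition of $\delta$,
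\[
\|\rho-\hat c\,M\|_1\le g\,\delta(h),\qquad M=\Tr_N\big[\eta_N^\dagger\eta_N(\sigma'\otimes\sigma'')\big],\qquad\hat c=\frac{Z_{\Lambda'}Z_{\Lambda''}}{Z_{ABC}}\le g .
\]
Each of $\sigma'$ and $\sigma''$ is the product of its two marginals plus an operator of trace norm at most $\cC(r)$. Expanding $\sigma'\otimes\sigma''$ accordingly,
\[
M=q\,\sigma'_A\otimes\sigma''_C+Y'\otimes\sigma''_C+\sigma'_A\otimes Y''+E,
\]
with $q\ge g^{-1}$, $\|Y'\|_1,\|Y''\|_1\le g\,\cC(r)$ and $\|E\|_1\le g\,\cC(r)^2$. So $M$ differs from the product $q^{-1}(q\sigma'_A+Y')\otimes(q\sigma''_C+Y'')$ by $E-q^{-1}Y'\otimes Y''$. Thus $\rho$ is within $y=2g^4\cC(r)^2+g\delta(h)$ of a product operator $P$ in trace norm.

The lemma is trivial if $y>1$. Otherwise, the identity $P_A\otimes P_C=(\Tr P)P$ for the partial traces of $P$ gives
\[
\|\rho-\rho_A\otimes\rho_C\|_1\le\|\rho-P\|_1+|1-\Tr P|\,\|P\|_1+\|P_A\otimes P_C-\rho_A\otimes\rho_C\|_1 .
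\]
The three terms are at most $y$, $2y$ and $3y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:tails}]
(i) By Lemmas \ref{Lemm:tailsBP} and \ref{Lemm:square}, there is $K$ with $\cC(4r)\le K\cC(r)^2+Kr^{-a}$ for all integers $r\ge1$. Lemma \ref{Lemm:qualitative} provides an integer $r_0$ with $K\cC(r_0)\le\frac124^{-a}$. The numbers $u_k=(4^kr_0)^a\,\cC(4^kr_0)$ then satisfy $u_{k+1}\le\frac12u_k+4^aK$, so they are bounded. The claim follows by monotonicity.

(ii) Now $\cC(2r+2h)\le K\cC(r)^2+Ke^{-c_1h^\gamma}$. Choose $\vartheta\in(0,1)$ with $(2+2\vartheta)^\gamma\le2$. Then choose $c_2>0$ and an integer $r_0\ge1/\vartheta$ such that $2K\cC(r_0)\le e^{-1}$ and
\[
4K^2e^{-c_1\lfloor\vartheta r\rfloor^\gamma}\le e^{-2c_2r^\gamma}\qquad(r\ge r_0).
\]
Put $c_3=\min(c_2,r_0^{-\gamma})$ and $r_{k+1}=2r_k+2\lfloor\vartheta r_k\rfloor$. The inequality $2K\cC(r_k)\le e^{-c_3r_k^\gamma}$ holds for $k=0$. If it holds for $k$, then
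\[
2K\cC(r_{k+1})\le\tfrac12e^{-2c_3r_k^\gamma}+\tfrac12e^{-2c_2r_k^\gamma}\le e^{-c_3r_{k+1}^\gamma}.
\]
Since $r_{k+1}\le4r_k$, the claim follows by monotonicity with $c'=c_3/4$.
\end{proof}

\section{Conclusion and final remarks}

For exponentially decaying interactions on the line, the two thresholds of \cite{PP} behave differently. The one for complex time evolution is present, and its optimal value is $\lambda/w$. The one for Gibbs states is absent. In particular, the chain of Theorem \ref{Theo:example} has a singular imaginary time evolution, and yet it has a finite correlation length and an analytic free energy at every temperature.

Our bounds on the correlation length and on the zero-free disk have the optimal exponential rate, but they exceed the Ising values by factors polynomial in $\beta$. In Theorem \ref{Theo:clustering} this factor is the block length $\ell$, since we use only one cut in each block. We expect the correlation length to be $O(e^{2\beta J})$, but we have not been able to prove it.

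For polynomial tails we have treated decay of correlations between arbitrary observables on the two sides of a gap. We do not recover the analyticity proved in \cite{SA} for translation invariant few-body chains, and the example in Section \ref{sec:zeros} shows that a zero-free disk requires some further assumption there. We also do not settle the question in \cite{KK} of whether observables with bounded supports have covariance $O(r^{-\alpha})$ when the couplings decay as $r^{-\alpha}$.

\end{document}
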